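# The critical window for relative hyperbolicity of random right-angled Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the right-angled Coxeter group of $\mathcal G_{n,p}$ stops being relatively hyperbolic at $p\sim 1/(2\sqrt{n\log n})$. We find the next two terms of this threshold and show that the critical window has relative width of order $1/\log n$. We also show that the divergence is polynomial of bounded degree when $p=\lambda/\sqrt n$, for every fixed $\lambda>0$. This disproves the first half of a conjecture of Behrstock, Çiçeksiz and Falgas-Ravry and proves the second half.

## 1. Introduction

The right-angled Coxeter group $W_\Gamma$ has one generator of order two for each vertex of the graph $\Gamma$, and adjacent generators commute. We take $\Gamma\sim\mathcal G_{n,p}$.

**Previous results.** Behrstock, Hagen and Sisto [BHS] proved that $W_\Gamma$ is always either relatively hyperbolic or thick, and that it is asymptotically almost surely (a.a.s.) relatively hyperbolic for $p=o(n^{-5/6})$. Behrstock, Falgas-Ravry and Susse [BFS] proved that the threshold for quadratic divergence is $\lambda_1/\sqrt n$, where $\lambda_1=(\sqrt6-2)^{1/2}$. In particular, $W_\Gamma$ is a.a.s. thick of order one for $n^{-1/2}\le p\le 1-(1+\varepsilon)\log n/n$. We therefore assume $0<p\le n^{-1/2}$ throughout.

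The best previous bounds that we know for relative hyperbolicity are due to Behrstock, Çiçeksiz and Falgas-Ravry [BCF, Theorems 1.1 and 1.2]. They show that a.a.s. $W_\Gamma$ is

- relatively hyperbolic if $p\le 1/(4\sqrt{n\log n})$;
- thick if $p\ge(\lambda_1-c)/\sqrt n$, for a small constant $c>0$.

Their Conjecture 1.6 predicts (i) relative hyperbolicity whenever $p=o(n^{-1/2})$, and (ii) thickness of bounded order whenever $p=\Omega(n^{-1/2})$.

**New results.** Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and let $\alpha=2^{-1/3}|a_1|=1.855\ldots$. Put
$$\theta=\frac1{np^2},\qquad \theta_c(n)=4\log n-6\alpha(4\log n)^{1/3}-\tfrac13\log\log n .$$

**Theorem 1.** Write $\theta=\theta_c(n)+\xi_n$.

(a) If $\xi_n\to+\infty$, then a.a.s. $W_\Gamma$ is relatively hyperbolic.

(b) If $\xi_n\to-\infty$, then a.a.s. $W_\Gamma$ is thick, and so is not relatively hyperbolic.

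(c) There is an absolute constant $C$ such that, if $\xi_n\to\xi\in\mathbb R$, then
$$\frac1{1+Ce^{\xi/2}}-o(1)\le \mathbb P(W_\Gamma\text{ is thick})\le Ce^{-\xi/2}+o(1).$$

Thus the transition takes place at
$$p=\frac1{2\sqrt{n\log n}}\left(1+\frac{3\cdot2^{1/3}|a_1|}{4(\log n)^{2/3}}+\frac{\log\log n}{24\log n}+O\Big(\frac1{\log n}\Big)\right).$$
This window cannot be narrowed: by (c), the probability stays away from $0$ and $1$ for every large fixed $\xi$. Part (b) disproves Conjecture 1.6(i) of [BCF]. The next theorem proves the open range of Conjecture 1.6(ii).

**Theorem 2.** There is an absolute constant $C$ such that the following holds for every fixed integer $L\ge2$. If $1\le\theta\le L$, then a.a.s. $W_\Gamma$ is strongly thick, and both its order of thickness and the degree of its polynomial divergence are at most $\log_2(L\log L)+C$.

In [BCF, Conjecture 1.7], thickness of order $k$ is conjectured to have a threshold $\lambda_k/\sqrt n$, and the authors ask whether $\lambda_k\to0$. Theorem 2 forces $\lambda_k=O(\sqrt k\,2^{-k/2})$ for any such constants. We do not prove that they exist, nor do we identify a limit law inside the window of Theorem 1.

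**Method and credit.** We treat thickness as a form of bootstrap percolation in which clusters can also merge. Angel and Kolesnik [AK] showed that $1/(2\sqrt{n\log n})$ is, to first order, the threshold for a contagious pair in ordinary 2-neighbour bootstrap percolation. We borrow their time-varying branching process and their use of triangle-free witnesses. The vertex-by-vertex exploration is as in [JLTV]. Merging clusters also arise in $K_4$-percolation [BBM, K]. Approximate Airy solutions were used for a related counting problem in [EFW].

Our three main steps are a survival estimate that is accurate up to a constant factor (§3), a proof that merging contributes only a constant factor (§4), and a second moment bound of the same accuracy (§6).

Throughout, $q=np^2=1/\theta$, and $c,C$ are positive constants that may change from line to line. We set
$$\mu=n^2\theta^{-1/6}\exp\big(-\theta/2-3\alpha\theta^{1/3}\big).$$
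This is decreasing in $\theta$. If $\theta=\theta_c(n)+\xi+o(1)$, then $\mu\to4^{-1/6}e^{-\xi/2}$.

## 2. Thick sets

We identify vertex sets with induced subgraphs. A *square* is an induced 4-cycle, and a *cherry* is an induced path on three vertices. The *thick sets* of a graph form the smallest family that contains the squares and is closed under

- adding a common neighbour of a non-edge of the set;
- taking the union of two members that share a non-edge.

By [BHS, Theorems I and II], $W_\Gamma$ is thick if $V(\Gamma)$ is a thick set, and is relatively hyperbolic otherwise. The two alternatives exclude each other.

A *piece* is a thick set or a cherry. The following facts are immediate from the definition.

- Every thick set is the union of two strictly smaller pieces that share a non-edge. We call this a *splitting*.
- The union of a thick set and a piece that share a non-edge is thick.
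- Every vertex of a thick set has two non-adjacent neighbours in that set.

Let $S^+$ consist of $S$ and all common neighbours of non-edges of $S$. Call $S$ *closed* if $S^+=S$. Put $f(X)=e(X)-2|X|$, so that $f(X\cup Y)+f(X\cap Y)\ge f(X)+f(Y)$.

The first lemma is a form of [BCF, Theorem 3.1]. We include a short proof.

**Lemma 3.** Let $U$ be a piece, and suppose $I\subseteq U$ is not a clique of size $0$, $1$ or $2$. Then $f(U)\ge f(I)$. In particular $f(U)\ge-4$, and if equality holds then $U$ is triangle-free.

*Proof.* The last sentence follows by taking $I$ to be a non-edge or a triangle. For the inequality, use induction on $|U|$. Cherries are clear. Otherwise take a splitting $U=U_1\cup U_2$ and put $I_i=I\cap U_i$.

Suppose that one of the $I_i$, say $I_1$, is not a clique of size at most 2. Supermodularity and induction give $f(I\cup U_1)\ge f(I)$. Since $(I\cup U_1)\cap U_2$ contains a non-edge, they also give $f(U)\ge f(I\cup U_1)$.

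Otherwise both $I_i$ are cliques of size at most 2 and neither contains the other. Then $e(I_1)+e(I_2)\le2|I|-4$. Let $r$ be the number of edges between $U_1\setminus U_2$ and $U_2\setminus U_1$. We get $f(I)\le r-4$, whereas by induction
$$f(U)=f(U_1)+f(U_2)-f(U_1\cap U_2)+r\ge f(U_1)+r\ge r-4.\qquad\square$$

A piece $T$ is *attached* to $S$ if $T\not\subseteq S$ and $T\cap S$ contains a non-edge.

**Lemma 4.** Let $S$ be closed and let $T$ be an inclusion-minimal piece attached to $S$. Put $I=T\cap S$, $J=T\setminus S$, $j=|J|$ and $e^*=e(T)-e(I)$. Then:

1. $T$ is thick and $I$ is a union of two cliques;
2. $j\ge2$ and $e^*\ge2j$;
3. if $T$ is triangle-free, then $j\ge4$;
4. if $j=2$, then $e^*\ge5$.

*Proof.* Since $S$ is closed, $T$ is neither a cherry nor a square. Take a splitting $T=T_1\cup T_2$. If $T_1\cap S$ contained a non-edge, minimality would give $T_1\subseteq S$. Then $T_2\cap S$ would contain a non-edge, so $T_2\subseteq S$ too, a contradiction. By symmetry both $T_i\cap S$ are cliques. This proves (1).

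Lemma 3 gives $e^*\ge2j$. Each vertex of $J$ has two non-adjacent neighbours in $T$, while its neighbours in $S$ form a clique. So it has a neighbour in $J$. This proves (2).

If $T$ is triangle-free, each vertex of $J$ has at most one neighbour in $I$. Then $J$ spans at least $j$ edges and contains a cycle. This proves (3).

Finally, suppose $j=2$ and $e^*=4$. Then exactly three edges join $J$ to $I$. As $T$ is not a square, at least one $T_i$ is thick. If the other is a cherry, its ends lie in the thick one. Hence every $z\in I$ has two non-adjacent neighbours within a single $T_i$, and one of them must lie in $J$. So $|I|\le3$, and $f(T)=f(I)\le-4$. By Lemma 3, $T$ is triangle-free, contradicting (3). $\square$

**Lemma 5.** Every thick set $U$ contains a diagonal $uv$ of a square with the following property. Every closed set $S\ni u,v$ with $U\not\subseteq S$ has a minimal attached piece of size at most $|S|$.

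*Proof.* Split $U$ repeatedly, always keeping the larger piece. This gives thick sets $U_0\subset\dots\subset U_r=U$, where $U_0$ is a square and $U_{i+1}=U_i\cup T_i$ is a splitting with $|T_i|\le|U_i|$. Let $uv$ be a diagonal of $U_0$. Then $U_0\subseteq S$. For the last $i$ with $U_i\subseteq S$, the piece $T_i$ is attached to $S$ and $|T_i|\le|S|$. Take a minimal attached piece inside $T_i$. $\square$

## 3. An Airy estimate

For integers $t\ge3$ and real $s>0$, put
$$s_t=t-\tfrac52,\qquad \psi_t(x)=s_t^{\,s_t+x},\qquad w(s)=s^{-1/3}e^{3\alpha s^{1/3}} .$$
Note that $w(s_t)\asymp w(t)$. For integers $3\le a\le b$ and $x,x'\ge0$, define
$$\nu_{a,b}(x,x')=\frac{\psi_a(x)}{\psi_b(x')}\sum\prod_{t=a+1}^b\frac{(t-3)^{d_t}}{d_t!}.$$
The sum is over integers $d_t\ge0$ such that the walk $x_a=x$, $x_t=x_{t-1}+d_t-1$ satisfies $x_t\ge1$ for $a\le t<b$ and $x_b=x'$. These kernels compose by matrix multiplication.

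**Proposition 6.**

(i) Uniformly in $a,b,x$, we have $\sum_{x'}\nu_{a,b}(x,x')\le Cw(a)/w(b)$.

(ii) For each fixed $x\ge1$ there is $c>0$ such that, for all large $b$,
$$\sum_{cb^{1/3}\le x'\le b}\nu_{3,b}(x,x')\ge c/w(b).$$

*Proof.* The case $x=0$ is trivial, so assume $x\ge1$.

*A continuous-time representation.* Let $X_s$ start from $x$ at time $\sigma=s_a$, decrease at unit speed, and jump by $+1$ at the points of a rate-one Poisson process. Its hitting time $\tau$ of zero can only be one of the times $s_t$. If its jumps in $(s_{t-1},s_t]$ occur at $u_1,\dots,u_d$, integration by parts gives
$$\exp\Big(-\int_{s_{t-1}}^{s_t}\frac{X_u}{u}\,du\Big)=e\,\frac{\psi_{t-1}(X_{s_{t-1}})}{\psi_t(X_{s_t})}\prod_{i=1}^d u_i .$$
The expectation of $\prod u_i$ on the event of exactly $d$ jumps is $e^{-1}(t-3)^d/d!$. Define
$$\langle F\rangle_s=\mathbb E\Big[F(s,X_s)\,e^{-\int_\sigma^sX_u\,du/u};\ \tau\ge s\Big].$$
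It follows that $\langle F\rangle_{s_b}=\sum_{x'}\nu_{a,b}(x,x')F(s_b,x')$.

Let $\mathcal MF=\partial_sF-\partial_xF+F(s,x+1)-F(s,x)-(x/s)F$. For the smooth non-negative functions used below, Dynkin's formula stopped at $\tau$ gives
$$\langle F\rangle_s\le F(\sigma,x)+\int_\sigma^s\langle\mathcal MF\rangle_u\,du,\tag{1}$$
with equality if $F(\cdot,0)=0$.

*Two test functions.* Write $\epsilon=s^{-1/3}$ and $y=\epsilon x$. If $\phi$ has bounded fourth derivative on $[0,\infty)$, Taylor's theorem gives, uniformly in $y\ge0$,
$$\mathcal M\big(w(s)\phi(y)\big)=w(s)\big(\epsilon^2\mathcal H\phi+\epsilon^3\mathcal D\phi+O(\epsilon^4)\big),$$
where
$$\mathcal H\phi=\tfrac12\phi''+(\alpha-y)\phi,\qquad \mathcal D\phi=\tfrac16\phi'''-\tfrac13y\phi'-\tfrac13\phi .$$

Let $A(y)=\mathrm{Ai}(2^{1/3}(y-\alpha))$. This function vanishes at $0$, is positive on $(0,\infty)$, and decays rapidly together with all its derivatives. From $A''=2(y-\alpha)A$ we get
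$$\mathcal HA=0,\qquad\mathcal DA=-\tfrac\alpha3A',\qquad\mathcal H(yA)=A'.$$
Let $g(y)=2-e^{-5y}$. The function $\mathcal Hg+2g$ is negative near $0$ and on $[4,\infty)$. Hence $\mathcal Hg\le-2g+C_1A$ for some constant $C_1$. Define
$$\Phi=w(s)A(y)\big(1+\tfrac\alpha3\epsilon y\big),\qquad\Psi=w(s)g(y).$$
The terms of orders $\epsilon^2$ and $\epsilon^3$ in $\mathcal M\Phi$ vanish. Also $1\le g\le2$, and $\mathcal Dg$ is bounded. So, for $s$ above an absolute constant,
$$|\mathcal M\Phi|\le Cs^{-4/3}\Psi,\qquad\mathcal M\Psi\le s^{-2/3}(C_1\Phi-\Psi).$$

*Conclusion.* Let $\sigma$ be large. Applying (1) to $e^{3s^{1/3}}\Psi$ and to $\Phi$ gives
$$\langle\Psi\rangle_s\le2w(\sigma)+C_1\sup_{\sigma\le u\le s}\langle\Phi\rangle_u,\qquad
|\langle\Phi\rangle_s-\Phi(\sigma,x)|\le C\sigma^{-1/3}\sup_{\sigma\le u\le s}\langle\Psi\rangle_u .$$
Both suprema are finite, and $\Phi(\sigma,x)\le Cw(\sigma)$. Substituting the second inequality into the first shows that, for $\sigma$ above an absolute constant and all $s\ge\sigma$,
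$$\langle\Psi\rangle_s\le Cw(\sigma),\qquad|\langle\Phi\rangle_s-\Phi(\sigma,x)|\le C\sigma^{-1/3}w(\sigma).\tag{2}$$
The first bound proves (i) for large $a$. Bounded $a$ follows by composition, since the representation shows that every row sum of $\nu$ is at most 1.

For (ii), fix a large $a$ and an integer $z\in[\sigma^{1/3},2\sigma^{1/3}]$ with $z\ge x$. Then $\nu_{3,a}(x,z)>0$ and $\Phi(\sigma,z)\ge w(\sigma)\min_{[1,2]}A$. By (2), for the process started at $(\sigma,z)$, the quantity $\langle\Phi\rangle_s$ stays above a positive constant.

The ratio $\Phi/w$ is bounded, and it tends to zero uniformly in $s$ as $y\to0$ or $y\to\infty$. By (i), if $\delta$ is small enough, the range $y\notin[\delta,1/\delta]$ contributes at most half of $\langle\Phi\rangle_s$. So the range $y\in[\delta,1/\delta]$ carries mass at least $c/w(s)$. $\square$

## 4. The first moment

### 4.1 Exploration

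We build a list $v_1,v_2,\dots$ of vertices, starting from an ordered non-edge $(v_1,v_2)$ called the *root*. Write $S_t=\{v_1,\dots,v_t\}$.

**Step $t$** (for $t=2,3,\dots$, provided $v_t$ exists). Find all unlisted vertices adjacent to both ends of some non-edge $v_iv_t$ with $i<t$. Append them in increasing order of label. For each of them take the least such $i$, call $v_i,v_t$ its *parents*, and *record* its two edges to them.

Let $d_t$ be the size of this batch, and let $t+x_t$ be the length of the list just after step $t$. At that moment the list contains $S_t^+$. If $v_t$ itself has parents, there are at most $t-3$ choices for $i$.

In this section the root is a diagonal of a square. So $d_2\ge2$, $d_3=0$, and the list is thick from step 2 onwards. We explore through step $m\ge4$, using the following move whenever the list runs out.

**Jump at time $k<m$.** If $x_k=0$, then $S_k$ is closed. Choose a minimal attached piece $T$ with $|T|\le k$. Append the batch $J=T\setminus S_k$ in increasing order; its size $j$ is the *size* of the jump. Record the first $2j$ edges of $T$ that meet $J$, in lexicographic order of positions.

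These edges exist by Lemma 4, and the list remains thick. By Lemma 5, a graph with a thick set of size at least $m$ admits an exploration through step $m$.

The *shape* of an exploration consists of the types and sizes of its batches, together with its recorded edges written as pairs of positions. Its *weight* is $\omega=\prod1/(\text{batch size})!$. A shape of length $\ell=m+x_m$ has $2\ell-4$ recorded edges. It has $\omega\,n(n-1)\cdots(n-\ell+1)$ labellings by $[n]$ that increase on each batch.

The *surplus* $R$ is the set of unrecorded edges spanned by the list just after the last jump, again written as pairs of positions. If there is no jump, put $R=\emptyset$.

Call a graph *$m$-sparse* if $f(X)\le80$ whenever $|X|\le2m$. In such a graph, $R$ consists of at most 84 pairs from $[2m]$. Let $\mathcal S_m(R)$ be the set of shapes of explorations through step $m$, in $m$-sparse graphs, with surplus $R$.

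### 4.2 Counting shapes

**Proposition 7.** For $m\ge4$,
$$\sum_{\mathcal S_m(R)}\frac{\omega}{\psi_m(x_m)}\le\begin{cases}C/w(m)&\text{if }R=\emptyset,\\ m^C/w(m)&\text{in general.}\end{cases}$$

*Proof.* **Possible jumps.** If $R=\emptyset$, the list just after the last jump has $f=-4$. By Lemmas 3 and 4(3), every jump then has $j\ge4$.

In general, Lemma 4(4) shows that $j=2$ is possible only if position $k+1$ or $k+2$ lies in a pair of $R$. So $j\ge3$ except at boundedly many times $k$, which are determined by $R$.

Let $j!\,Q(k,j)$ be the largest number of possibilities for the recorded edges of a jump of size $j$ at time $k$, given $R$ and the shape so far. These data determine the graph on $S_k$. By sparsity this graph has bounded degeneracy, so it has $O(k)$ cliques, each of bounded size. By Lemma 4(1), the set $I=T\cap S_k$ has bounded size and $O(k^2)$ possible values. Hence
$$Q(k,j)\le\frac{Ck^2}{j!}\binom{\binom{j+C}2}{2j}\le Ck^2(\beta j)^j,\qquad\beta=\frac{e^3}{16}<1.26.\tag{3}$$

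**Decomposition.** Fix the times and sizes $(k_i,j_i)$ of all jumps. A *jump stretch* consists of a jump $(k,j)$ and the next $h=\min(j,m-k)$ steps. The other steps after step 3 form *ordinary stretches*, in which every $v_t$ has parents.

Write $\omega/\psi_m(x_m)$ as a telescoping product, in which a stretch from time $a$ to time $b$ receives its own factorials and the factor $\psi_a(x_a)/\psi_b(x_b)$. We bound the total contribution of each stretch uniformly in the past.

Steps 2 and 3 contribute $\sum_{d\ge2}1/(d!\,\psi_3(d-1))<\infty$. An ordinary stretch from $a$ to $b$ contributes at most $Cw(a)/w(b)$, by Proposition 6(i).

In a jump stretch, each vertex of batch $t$ has at most $t-1$ choices of parents, and $x_{k+h}=j-h+\sum d_t$. Put $s=s_k$. Summing over the $d_t$ bounds the contribution by
$$Q(k,j)\,\frac{s^s}{(s+h)^{s+j}}\exp\Big(\sum_{t=k+1}^{k+h}\frac{t-1}{s+h}\Big)\le CQ(k,j)\,k^{-j}\Big(1+\frac hk\Big)^{-j/2}.$$
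Here we used that the sum in the exponent is at most $h+2$, that $(1+h/s)^{s+h/2}\ge e^h$, and that $h\le j\le k$.

Also $w(k+h)/w(k)\le e^{\alpha hk^{-2/3}}\le e^{\alpha j^{1/3}}$. So the shapes with the specified jumps contribute at most
$$\frac C{w(m)}\prod_iC\eta(k_i,j_i),\qquad\text{where }\ \eta(k,j)=Q(k,j)\,k^{-j}\Big(1+\frac hk\Big)^{-j/2}e^{\alpha j^{1/3}}.$$
Summing over all choices of jumps gives at most
$$\frac C{w(m)}\prod_{k<m}\Big(1+C\sum_j\eta(k,j)\Big),$$
where $j$ ranges over the sizes possible at time $k$. Both assertions therefore follow from
$$\sum_{j_0\le j\le k}\eta(k,j)\le Ck^{2-j_0}\qquad(j_0=2,3,4).\tag{4}$$

**Proof of (4).** Call a jump *awkward* if $j>\max(k/2,m-k)$. For any other jump, either $h=j$ or $j\le k/2$. Since $\beta/\sqrt2<0.9$, (3) then gives
$$\eta(k,j)\le Ck^2e^{\alpha j^{1/3}}\min(0.9,\ \beta j/k)^j .$$
Splitting the sum at $j=\sqrt k$ proves (4) for these terms. Thus the proposition holds, for every $m$, for the sum over shapes with no awkward jump.

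We use this partial result to improve (3). Let $N_v$ be the number of thick $v$-sparse graphs on $[v]$. Explore such a graph through step $v$. Then $x_v=0$, and no jump is awkward, because $j\le v-k$. The graph is determined by the shape, its labelling, and at most 84 unrecorded edges. Therefore
$$N_v\le v^C\,v!\,\psi_v(0)/w(v)\le v^{C}\,v!\,v^ve^{-3\alpha v^{1/3}}.$$
The recorded edges of a jump are determined by $I$ and the thick graph on $T$, which has $j+O(1)$ vertices. Hence
$$Q(k,j)\le k^Cj^je^{-3\alpha j^{1/3}},\qquad\text{and so}\qquad\eta(k,j)\le k^Ce^{-2\alpha j^{1/3}}.$$
The awkward terms have $j>k/2$, so they sum to $O(k^{-2})$. This proves (4). $\square$

### 4.3 The probability bound

**Proposition 8.** If $3\log n\le\theta\le16\log n$, then $\Gamma$ has a thick set of size at least $\theta$ with probability at most $C\mu+o(1)$.

*Proof.* Put $m=\lfloor\theta\rfloor$. For $v\le2m$, the expected number of $v$-sets spanning at least $2v+80$ edges is at most
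$$(en/v)^v(evp/4)^{2v+80}\le3^{2\theta}(2\theta p)^{80}=o(1/n).$$
So a.a.s. $\Gamma$ is $m$-sparse. A.a.s. its maximum degree is at most $n^{2/3}$, so we need only consider shapes of length $\ell\le n^{3/4}$.

Fix $R$ and a labelled shape in $\mathcal S_m(R)$. The recorded and surplus edges are present with probability $p^{2\ell-4+|R|}$. Now condition on the graph spanned by the list. We may assume that $S_m$ has $m^2/2-O(m)$ non-edges.

No unlisted vertex may be adjacent to both ends of one of these non-edges. Each unlisted vertex violates this independently, with probability at least $(m^2/2-O(m))p^2(1-p)^m$. So the requirement holds with probability at most $Ce^{-\theta/2}$.

Since $qs_m\le1$, we have
$$n^\ell p^{2\ell-4}=n^2q^{1/2}q^{s_m+x_m}\le n^2q^{1/2}/\psi_m(x_m).$$
By Proposition 7, the union bound over $R$, shapes and labellings is at most
$$Cn^2q^{1/2}e^{-\theta/2}\,\frac{1+m^Cp}{w(m)}\le C\mu.\qquad\square$$

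## 5. Two lemmas on random graphs

**Lemma 9.** If $1\le\theta\le5\log n$, then a.a.s. the following hold for all vertex sets $S$.

(a) If $\log^3n\le|S|\le1/p$, then $|S^+|\ge q|S|^2/80$.

(b) If $|S|\ge1/p$, then $S^{++++}=[n]$.

In particular, a.a.s. the existence of a thick set of size at least $\log^3n$ implies that $[n]$ is thick.

*Proof.* A.a.s. $\Gamma$ has no $K_6$, all degrees are $n^{1/2-o(1)}$, and any two vertices have at most $\log n$ common neighbours.

(a) Let $v=|S|$, and condition on a $K_6$-free graph on $S$. By Turán's theorem it has at least $v^2/11$ non-edges. Each outside vertex therefore lies in $S^+$ independently, with probability at least $v^2p^2(1-p)^v/11\ge v^2p^2/33$. By Chernoff's bound, the assertion fails for $S$ with probability at most $e^{-cqv^2}\le n^{-2v}$. Take a union bound over $S$.

(b) Applying (a) to a subset of size $\lfloor1/p\rfloor$ gives $|S^+|\ge n/100$. Since there is no $K_6$, a vertex outside $X^+$ has at most four neighbours in $X$, for any set $X$.

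By Chernoff's bound and a union bound over at most $4^n$ pairs, a.a.s. $e(X,Y)>4|Y|$ for all disjoint $X,Y$ with $|X|\ge n/100$ and $|Y|\ge n^{2/3}$. So $Y=[n]\setminus S^{++}$ has fewer than $n^{2/3}$ vertices.

A vertex outside $S^{+++}$ has all but at most four of its neighbours in $Y$. By the bounds on degrees and common neighbours, any $\lceil n^{1/4}\rceil$ vertices together have $n^{3/4-o(1)}$ neighbours. So at most $n^{1/4}$ vertices lie outside $S^{+++}$. Every vertex then has at least five neighbours in $S^{+++}$, which proves (b).

For the last assertion, a maximal thick set is closed. By (a) and (b), the only closed set of size at least $\log^3n$ is $[n]$. $\square$

**Lemma 10.** Let $G$ be a graph on a set $D\subseteq[n]$ with $|D|\le n^{1/8}$, and let $\mathcal P$ be a set of pairs from $D$. Consider the event that $\Gamma[D]=G$ and that no vertex outside $D$ is adjacent to both ends of a pair in $\mathcal P$. Uniformly, this event has probability
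$$(1+o(1))\,p^{e(G)}e^{-q|\mathcal P|}.$$
The same holds with $\Gamma[D]=G$ replaced by $G\subseteq\Gamma$.

*Proof.* We have $|D|^2p=o(1)$. The outside vertices violate the condition independently, each with probability $\pi=|\mathcal P|p^2+O(|D|^3p^3)$. Finally, $n|D|^3p^3$, $|D|\pi$ and $n\pi^2$ all tend to zero. $\square$

## 6. The second moment

**Proposition 11.** If $3\log n\le\theta\le5\log n$, then $\Gamma$ has a thick set of size at least $\theta^3$ with probability at least $\mu/(\mu+C)-o(1)$.

We count explorations whose root has 60 common neighbours. This restriction costs only a constant factor, and it makes overlapping explorations from different roots rare.

Put $m=\lfloor\theta\rfloor$, $M=\lceil\theta^3\rceil$ and $N=\lceil\theta^6\rceil$. A *witness* $G$ is a labelled shape through step $M$ such that:

- there are no jumps, $d_2=60$, and $x_t\ge1$ for all $t\le M$;
- its length is at most $N$;
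- the two parents of each non-root vertex are not joined by a recorded edge.

We also regard $G$ as the graph of its recorded edges. This graph is thick and triangle-free.

Let $E_G$ be the event that $G$ is an induced subgraph of $\Gamma$ and that no outside vertex is adjacent to both ends of a non-edge of $S_M$. On $E_G$, the exploration from the root of $G$ produces exactly $G$. So distinct witnesses with the same ordered root give disjoint events. Put $Y=\sum_G\mathbf 1_{E_G}$.

Call a pair of vertices of $G$, other than the root, *rich* if it is the pair of parents of at least seven vertices. Let $\rho(G)$ be the number of rich pairs.

**Claim A.** $\mathbb EY\ge c\mu$ and $\sum_G(1+\rho(G))\mathbb P(E_G)\le C\mu$.

*Proof.* Let $\mathbf P$ be the law of the following random shape. Start with $d_2=60$, so that $x_3=59$. For $t\ge4$, the $d_t$ are independent Poisson variables with means $q(t-3)$. Each vertex of batch $t$ chooses independently and uniformly among its $t-3$ possible pairs of parents.

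In a witness, $S_M$ has $1+\sum_{t=4}^M(t-3)$ non-edges. By Lemma 10, the sum of $\mathbb P(E_G)$ over the labellings of one shape is
$$(1+o(1))\,n^2q^{60}\,\mathbf P(\text{shape})/60!.$$
Let $\mathcal A$ be the event that $x_t\ge1$ for all $t\le m$. We have $60+\sum_{t=4}^md_t=s_m+x_m+\frac12$ and $1-4/\theta\le qs_m\le1$. So, for $x\ge1$,
$$n^2q^{60}\,\mathbf P(\mathcal A,\ x_m=x)\asymp\mu\,w(m)\,(qs_m)^x\,\nu_{3,m}(59,x),\tag{5}$$
and this comparison holds path by path. Proposition 6(i) gives $n^2q^{60}\mathbf P(\mathcal A)\le C\mu$, and hence $\mathbb EY\le C\mu$.

*Lower bound.* By Proposition 6(ii), the sum of (5) over $cm^{1/3}\le x\le m$ is at least a constant times $\mu$. It suffices to show that, from such a state, we complete a witness with probability bounded below.

Fix a small $\delta>0$. In the next $\lceil\delta\theta^{2/3}\rceil$ steps, the increments $d_t-1$ have mean at least $-3/\theta$ and variance at most 2. By Kolmogorov's inequality, the walk stays above $cm^{1/3}/2$ during these steps with probability at least $1/2$.

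All later $d_t$ have mean at least $1+\gamma$, where $\gamma=\delta\theta^{-1/3}/2$. A Galton–Watson process with Poisson$(1+\gamma)$ offspring survives with probability at least $\gamma$ when $\gamma$ is small. So the walk then stays positive forever with probability at least $1-(1-\gamma)^{cm^{1/3}/2}$, which is bounded below.

Finally, the expected length at step $M$ is $O(\theta^5)=o(N)$. By Markov's inequality the length restriction removes only $o(1)$ of this conditional probability. So $\mathbb EY\ge c\mu$.

*Rich pairs.* Given the batch sizes, the expected number of rich pairs $v_iv_t$ with $i<t$ is at most $\binom{d_t}7(t-3)^{-6}$.

For $t>m$, the variable $d_t$ is independent of $\mathcal A$. These steps contribute at most $C\mu M^2q^7=o(\mu)$ to $\sum_G\rho(G)\mathbb P(E_G)$.

For $4\le t\le m$, inserting the factor $\binom{d_t}7$ turns $\nu_{t-1,t}(x,x')$ into
$$\frac{(t-3)^7}{7!\,s_t^7}\,\nu_{t-1,t}(x,x'-7).$$
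Use (5), and apply Proposition 6(i) before, at and after step $t$. This bounds the contribution of step $t$ by $C\mu(t-3)^{-6}$, which is summable. $\square$

**Claim B.** Uniformly in $G$,
$$\mathbb E[Y\mid E_G]\le(1+o(1))\mathbb EY+2(1+\rho(G))+o(1).$$

*Proof.* Put $V=V(G)$ and $O=[n]\setminus V$. Given $\Gamma[V]$ and the states of any other edges, $E_G$ is a decreasing event in the remaining edges. By Harris's inequality, any $r$ specified remaining edges are present with conditional probability at most $p^r$. We use this repeatedly.

Every witness $G'$ falls into at least one of three cases.

*Case 1: $|V(G')\cap V|\le2$.* Apply Lemma 10 to $G\cup G'$. The two sets of forbidden pairs share at most one pair, and $q\to0$. So $\mathbb P(E_{G'}\mid E_G)\le(1+o(1))\mathbb P(E_{G'})$, with an extra factor $1/p$ if the graphs share an edge. Only a proportion $O(N^4/n^2)=o(p)$ of the labellings of each shape meet $V$ in two vertices. So this case contributes at most $(1+o(1))\mathbb EY$.

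*Case 2: the root of $G'$ lies in $V$.* Each ordered root contributes at most 1. So the root pair of $G$ and the rich pairs contribute at most $2(1+\rho(G))$.

Any other pair has at most eight common neighbours in $G$: at most six children, and the two parents of its later vertex. It therefore needs at least 52 common neighbours in $O$. These pairs contribute at most $N^2q^{52}=o(1)$.

*Case 3: $|V(G')\cap V|\ge3$, and the root of $G'$ has $a\in\{0,1\}$ vertices in $V$.* The conditional probability that some vertex of $O$ has nine neighbours in $V$ is at most $n(Np)^9=o(n^{-2})$. Since $Y\le n^2$, we may discard this event. The root of $G'$ must then have at least 52 common neighbours in $O$.

Fix that root, and fix the first three vertices $z_1,z_2,z_3$ of the list of $G'$ that lie in $V$. There are at most $2n^{2-a}N^3$ choices. By disjointness, it suffices to bound the probability that some witness with these data occurs.

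Let $e_i$ be the number of neighbours of $z_i$ among $z_1,\dots,z_{i-1}$. Since $G$ is triangle-free, $e_1+e_2+e_3\le2$. Put $\Gamma_i=\Gamma[O\cup\{z_1,\dots,z_i\}]$. For $i\ge a$, let $D_i$ consist of the first $N$ vertices listed when we explore $\Gamma_i$ from the fixed root without jumps, or of all listed vertices if there are fewer.

For $i>a$, the part of the list of $G'$ before $z_i$ lies in $\Gamma_{i-1}$. It is therefore an initial segment of the exploration of $\Gamma_{i-1}$. So both parents of $z_i$ in $G'$ lie in $D_{i-1}$, and $z_i$ has at least $2-e_i$ neighbours in $D_{i-1}\cap O$.

Expose $\Gamma_a,\dots,\Gamma_3$ in turn. The requirement on the root is determined by $\Gamma_a$ and has probability at most $q^{52}$. Given $\Gamma_{i-1}$, the requirement on $z_i$ has probability at most $(Np)^{2-e_i}$. So this case contributes at most
$$2n^{2-a}N^3q^{52}(Np)^{4-2a}+o(1)\le2N^7q^{52}+o(1)=o(1).\qquad\square$$

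The two claims give $\mathbb EY^2\le(1+o(1))(\mathbb EY)^2+C\mu$ and $\mathbb EY\ge c\mu$. Proposition 11 now follows from $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$. $\square$

## 7. Proof of Theorem 1

For (a), the range $\theta\ge16\log n$ is covered by [BCF, Theorem 1.1(i)]. In the remaining range, Proposition 8 applies and $\mu\to0$.

Part (c) follows from Propositions 8 and 11 and Lemma 9, since $\mu\to4^{-1/6}e^{-\xi/2}$.

For (b), thickness is not monotone in $p$, so we pass to an induced subgraph. Fix $\xi<0$ and consider the function
$$n'\longmapsto\frac1{n'p^2}-\theta_c(n'),\qquad\lfloor n/(5\log n)\rfloor\le n'\le n.$$
It is positive at the left endpoint, because $\theta\ge1$. For large $n$ it is less than $\xi$ at the right endpoint. Consecutive values differ by $O(\log^3n/n)$. So it equals $\xi+o(1)$ at some $n'$.

Apply Proposition 11 to $\Gamma[[n']]\sim\mathcal G_{n',p}$. With probability at least $(1+Ce^{\xi/2})^{-1}-o(1)$, there is a thick set of size at least $(3\log n')^3\ge\log^3n$. By Lemma 9, applied to $\Gamma$, the same lower bound holds for the probability that $[n]$ is thick. Now let $\xi\to-\infty$. $\square$

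## 8. Proof of Theorem 2

We use Levcovitz's hypergraphs $\Lambda_i$. The hyperedges of $\Lambda_0$ are the maximal joins of two non-cliques and the maximal joins of a non-edge with a clique. Each hyperedge of $\Lambda_{i+1}$ is the union of a class of hyperedges of $\Lambda_i$, under the equivalence relation generated by sharing a non-edge.

Suppose $\Gamma$ contains a square and $k$ is least such that $V(\Gamma)$ is a hyperedge of $\Lambda_k$. Then $W_\Gamma$ is strongly thick of order $k$ and has polynomial divergence of degree $k+1$ [Le, Theorem A].

Say that a set has *level at most $i$* if it lies in a hyperedge of $\Lambda_i$. A non-edge together with a non-empty set of its common neighbours has level 0. If $S$ has level at most $i$, then $S^+$ has level at most $i+1$.

**An idealised model.** Start with $\lceil\log n\rceil$ disjoint pairs of isolated vertices. A *query* of a previously unqueried non-edge creates an independent Poisson$(q)$ number of new vertices, each joined to its two ends.

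Put $b_i=8L\cdot2^{2^i}$, and let $k$ be least with $2^{2^k}\ge(16L^2)^{16L}$. Then $k\le\log_2(L\log L)+C$. A *trial* at a pair proceeds as follows.

1. Query the pair, and let $X_0$ be the first $b_0$ new vertices.
2. For $i=0,\dots,k-1$, query all pairs in $X_i$, and let $X_{i+1}$ be the first $b_{i+1}$ new vertices.

The trial fails if at some stage there are too few new vertices. Each $X_i$ is an independent set. After a successful trial, the initial pair together with $X_0\cup\dots\cup X_k$ has level at most $k$.

Since $q\binom{b_i}2\ge2b_{i+1}$, Chebyshev's inequality bounds the probability of failure at stage $i+1$ by $2/b_{i+1}$. These bounds sum to less than $1/2$. So a trial succeeds with probability at least
$$\frac{e^{-1}L^{-b_0}}{2\,b_0!}\ge\frac16(16L^2)^{-16L}.$$

After a success, divide $X_k$ into $b_k/2$ disjoint pairs and start a new trial at each. None of these pairs has been queried. The trials form a Galton–Watson process that dominates a fixed one, depending only on $L$, with mean at least $4L/6>1$.

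Run this process from each initial pair until it dies out or has $\lceil n^{1/10}\rceil$ successes. A.a.s. one of the processes reaches this target. Its successful trials are linked by shared non-edges, so their union has level at most $k+1$. This union contains a square and has at least $n^{1/10}$ vertices. There are $O_L(n^{1/10}\log n)$ queries in total, so a.a.s. there are at most $n^{1/8}$ vertices.

**Transfer to $\Gamma$.** Run the same procedure in $\Gamma$ from fixed initial vertices, letting each query return all unseen common neighbours in increasing order.

Consider an outcome of the model with at most $n^{1/8}$ vertices and query answers $d_1,d_2,\dots$. It has $(1+o(1))\prod n^{d_i}/d_i!$ labellings. Apply Lemma 10 with $\mathcal P$ the set of queried pairs. The procedure in $\Gamma$ produces this outcome, as an induced subgraph, with probability
$$(1+o(1))\prod_i e^{-q}q^{d_i}/d_i!.$$
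Up to the uniform factor $1+o(1)$, this is its probability in the model. Hence a.a.s. $\Gamma$ contains a square and a set of level at most $k+1$ with at least $n^{1/10}$ vertices.

By Lemma 9(a), three applications of $S\mapsto S^+$ bring the size of this set to at least $1/p$. By Lemma 9(b), four more give $[n]$. So a.a.s. $[n]$ has level at most $k+8$, which proves Theorem 2. $\square$
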